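\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
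\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\MaxProj}{MaxProj}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\reg}{\mathsf{reg}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\numberwithin{equation}{section}

\begin{document}
\title{Decomposition and almost split sequences of $n$-regular modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend, Iyama and Oppermann decomposed the category of $n$-regular modules over an $n$-representation tame algebra according to the center of the preprojective algebra. We extend this decomposition to every $n$-representation infinite algebra, with no Noetherian or coherence hypothesis. One further factor appears, and it vanishes in the tame case.

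We apply the decomposition to their conjecture that, for $n\ge2$, no indecomposable $n$-regular module has a sink or a source morphism. We prove the conjecture for all $n$-representation tame algebras, and show that it is false in general for every $n\ge2$. In fact the finite dimensional modules over any preprojective algebra of Dynkin type $A$, and over the local ring of any rational point of a scheme of finite type, occur as a direct factor of a category of $n$-regular modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regular modules over a tame hereditary algebra form a coproduct of tubes, and each indecomposable one is the end term of an almost split sequence. This paper is about the higher dimensional forms of these two facts.

The setting is that of Herschend, Iyama and Oppermann \cite{HIO}. Let $\Lambda$ be a finite dimensional algebra of global dimension at most $n$, let $\nu$ be the Serre functor of $\Db(\fmod\Lambda)$, and put $\nu_n=\nu[-n]$. One calls $\Lambda$ \emph{$n$-representation infinite} if $\nu_n^{-i}(\Lambda)$ is a module for all $i\ge0$. Its $n$-preprojective, $n$-preinjective and $n$-regular modules form the categories
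\begin{gather*}
\PP=\add\{\nu_n^{-i}(\Lambda)\mid i\ge0\},\qquad \II=\add\{\nu_n^{i}(D\Lambda)\mid i\ge0\},\\
\RR=\{X\in\fmod\Lambda\mid \nu_n^i(X)\in\fmod\Lambda\text{ for all }i\in\Z\}.
\end{gather*}
Its preprojective algebra $\Pi$ is the tensor algebra of the bimodule $\Ext^n_\Lambda(D\Lambda,\Lambda)$. Let $Z$ be the center of $\Pi$. One calls $\Lambda$ \emph{$n$-representation tame} if $Z$ is Noetherian and $\Pi$ is a finitely generated $Z$-module.

Using work of Minamoto \cite{M}, it is shown in \cite[Theorem 1.3]{HIO} that $\RR$ can be described by graded $\Pi$-modules if $\Pi$ is graded coherent. For tame $\Lambda$ this leads to the decomposition $\RR=\coprod_{\pp\in\MaxProj Z}\fd\Pi_{(\pp)}$ of \cite[Theorem 1.4]{HIO}. Our first result needs neither hypothesis. Let $\RR_{\nil}$ consist of those $X\in\RR$ such that every homogeneous element of $Z$ of positive degree acts nilpotently on $\Pi\otimes_\Lambda X$.

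\begin{theorem}[see Theorems~\ref{description} and \ref{decomposition}]\label{intro decomposition}
Let $\Lambda$ be any $n$-representation infinite algebra.
\begin{itemize}
\item[(a)] $\RR$ is equivalent to the category of graded $\Pi$-modules $M$ with finite dimensional components such that $\Ext^j_{\Gr\Pi}(M,L)=0$ for all $j\ge0$ and all simple graded modules $L$.
\item[(b)] There is a decomposition
\[\RR=\RR_{\nil}\amalg\coprod_{\pp\in\MaxProj Z}\fd\Pi_{(\pp)}.\]
\end{itemize}
\end{theorem}

For tame $\Lambda$ we have $\RR_{\nil}=0$ (Corollary~\ref{periodic}), which recovers the earlier decomposition. In general this factor cannot be omitted, even for $n=1$. The idea of the proof is to keep the whole $\nu_n$-orbit of a module, so that the graded modules are unbounded in both directions. Such modules satisfy a Fitting lemma for central elements of positive degree, and this replaces the use of associated primes in \cite{HIO}.

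We turn to almost split sequences. In higher dimensions the role of $\fmod\Lambda$ is taken by the category $\CC^0$ of modules $X$ with $\Ext^i_\Lambda(\PP\vee\II,X)=0$ for $0<i<n$. By \cite[Theorems 4.17 and 4.24]{HIO} we have $\CC^0=\PP\vee\RR\vee\II$, and every indecomposable module in $\PP\vee\II$ has a sink morphism and a source morphism in $\CC^0$. For the remaining modules the following was proposed.

\begin{conjecture}[{\cite[Conjecture 4.29]{HIO}}]\label{conj}
If $n\ge2$, an indecomposable $n$-regular module has neither a sink morphism nor a source morphism in $\CC^0$.
\end{conjecture}

Theorem~\ref{intro decomposition} allows us to examine this one factor at a time. On the positive side we obtain:

\begin{theorem}[see Theorem~\ref{tame}]
Conjecture~\ref{conj} holds for every $n$-representation tame algebra, over any field.
\end{theorem}

Without tameness the factors of $\RR$ are far less restricted, even if $\Pi$ is left and right Noetherian.

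\begin{theorem}[see Theorem~\ref{blocks} and Corollary~\ref{false}]\label{intro blocks}
Assume that the base field $K$ is not algebraic over a finite field. For each of the following pairs $(n,\Gamma)$ there is an $n$-representation infinite algebra such that $\Pi$ is left and right Noetherian and $\fd\Gamma$ is a direct factor of $\RR$.
\begin{itemize}
\item[(a)] $n\ge2$ is even, and $\Gamma$ is a preprojective algebra of Dynkin type $A$.
\item[(b)] $n=2r+s$ with $r\ge1$ and $s\ge0$, and $\Gamma=K[[z_1,\ldots,z_s]]/(f_1,\ldots,f_r)$, where the $f_j$ are arbitrary polynomials without constant term, possibly zero.
\end{itemize}
In particular Conjecture~\ref{conj} fails for every $n\ge2$.
\end{theorem}

Example~\ref{nine} is an explicit counterexample with $n=2$ and nine vertices. Our construction uses $q$-analogues of the deformed preprojective algebras of Crawley-Boevey and Holland \cite{CBH}, in whose finite dimensional representation theory Dynkin root systems already appear. The eigenspace argument in Lemma~\ref{weights} is the usual one for generalized Weyl algebras \cite{Ba,Ho}. The passage from a graded algebra to an $n$-representation infinite algebra is due to Minamoto and Mori \cite{MM}.

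The construction needs a non-zero scalar which is not a root of unity. We do not know whether Conjecture~\ref{conj} holds for all algebras over finite fields. The conjectures of \cite{HIO} on the non-vanishing of $\RR$ and on representation dimension are not settled here.

\subsection{Notation}
References to \cite{HIO} use the numbering of the first arXiv version. Algebras are over a field $K$, modules are left modules, and $D=\Hom_K(-,K)$. We write $\fd\Gamma$ for the category of finite dimensional $\Gamma$-modules. The algebra $\Lambda$ is ring-indecomposable and $n$-representation infinite.

A \emph{graded algebra} is an algebra $S=\bigoplus_{i\ge0}S_i$ with all $S_i$ finite dimensional, and $\Gr S$ is its category of $\Z$-graded modules. A graded module is \emph{locally finite} if its components are finite dimensional. Let $Z$ be a graded subalgebra of the center of $S$. Then $\Proj Z$ is the set of homogeneous primes not containing $Z_{>0}$, and $\MaxProj Z$ is the set of its maximal elements. For $\pp\in\Proj Z$, inverting the homogeneous elements of $Z\setminus\pp$ gives a $\Z$-graded ring $S_{[\pp]}$ with degree zero part $S_{(\pp)}$. The ring $Z_{(\pp)}$ is local.

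We write $\mathscr A=\coprod_i\mathscr A_i$ if every object of $\mathscr A$ is a finite direct sum of objects of the $\mathscr A_i$ and there are no non-zero morphisms between different $\mathscr A_i$. Each $\mathscr A_i$ is then a \emph{direct factor}. An equivalence is \emph{exact} if it preserves and reflects short exact sequences. All our identifications of direct factors are by exact equivalences.

\section{Description of $n$-regular modules}

In this section we identify $\RR$ with a full subcategory of $\Gr\Pi$. It will be useful to allow other graded algebras with the same graded modules.

\begin{definition}
For a graded algebra $S$, let $\reg S$ be the full subcategory of $\Gr S$ of locally finite modules $M$ such that
\[\Hom_{\Gr S}(L,M)=0\quad\text{and}\quad\Ext^j_{\Gr S}(M,L)=0\]
for all simple $L\in\Gr S$ and all $j\ge0$. We call $S$ a \emph{coordinate ring} of $\Lambda$ if there is a $K$-linear equivalence $\Gr S\simeq\Gr\Pi$.
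\end{definition}

\begin{theorem}\label{description}
The functor $M\mapsto M_0$ is an exact equivalence $\reg\Pi\to\RR$. Moreover there is an exact equivalence $\reg S\simeq\RR$ for every coordinate ring $S$ of $\Lambda$.
\end{theorem}

Put $\theta=\Pi_1$. Since $\nu_n^{-1}(\Lambda)$ is a module, $\theta$ is the inverse of the two-sided tilting complex $D\Lambda[-n]$. Thus $\theta\Lotimes_\Lambda-$ is an autoequivalence of $\mathsf D(\Mod\Lambda)$ extending $\nu_n^{-1}$, with inverse $\RHom_\Lambda(\theta,-)$.

\begin{lemma}\label{acyclic}
For $M\in\Gr\Pi$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Ext^j_{\Gr\Pi}(M,L)=0$ for all simple $L$ and all $j\ge0$.
\item[(b)] The multiplication $\mu_i\colon\theta\Lotimes_\Lambda M_i\to M_{i+1}$ is an isomorphism for all $i\in\Z$.
\end{itemize}
A module satisfying these conditions has no simple submodule. On the category of all such modules, the functor $M\mapsto M_0$ to $\Mod\Lambda$ is fully faithful.
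\end{lemma}

\begin{proof}
For a finite dimensional graded right module $N$ we have $\Ext^j_{\Gr\Pi}(M,DN)\cong D(\Tor_j^\Pi(N,M)_0)$. So (a) says that $N\Lotimes_\Pi M=0$ for all simple $N$. This implies $\Lambda\Lotimes_\Pi M=0$, since $\Lambda$ has finite length. The converse holds too, because a simple $N$ is a right $\Lambda$-module and $N\Lotimes_\Pi M\cong N\Lotimes_\Lambda(\Lambda\Lotimes_\Pi M)$.

As $\Lambda$ is $n$-representation infinite, $\theta\Lotimes_\Lambda\Pi_i\cong\Pi_{i+1}$ for $i\ge0$. Hence the part of degree $i+1$ of $\Pi_{>0}\Lotimes_\Pi M$ is $\theta\Lotimes_\Lambda M_i$. The sequence $0\to\Pi_{>0}\to\Pi\to\Lambda\to0$ now shows that the part of degree $i+1$ of $\Lambda\Lotimes_\Pi M$ is the cone of $\mu_i$. So (a) and (b) are equivalent.

Under (b), the structure map $\theta\otimes_\Lambda M_i\to M_{i+1}$ and its adjoint $M_i\to\Hom_\Lambda(\theta,M_{i+1})$ are both bijective. In particular no non-zero element of $M$ is killed by $\theta$, so there is no simple submodule. Let $M'$ also satisfy (b). A family of $\Lambda$-linear maps $f_i\colon M_i\to M_i'$ is $\Pi$-linear exactly when $f_{i+1}=\theta\otimes f_i$ for all $i$. By adjunction this equation is equivalent to $f_i=\Hom_\Lambda(\theta,f_{i+1})$. Therefore every $f_0$ extends uniquely.
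\end{proof}

\begin{proof}[Proof of Theorem~\ref{description}]
If $M\in\reg\Pi$, then $\nu_n^{-i}(M_0)\cong M_i$ for all $i$ by Lemma~\ref{acyclic}, so $M_0\in\RR$. The functor is fully faithful by the same lemma. Given $X\in\RR$, the isomorphisms $\theta\Lotimes_\Lambda\nu_n^{-i}(X)\cong\nu_n^{-i-1}(X)$ make $\bigoplus_{i\in\Z}\nu_n^{-i}(X)$ a module over the tensor algebra $\Pi$, and it lies in $\reg\Pi$. Each $\nu_n^{-i}$ is a triangle functor preserving $\RR$, so it preserves short exact sequences in $\RR$. Hence the equivalence is exact.

A graded module $M$ is locally finite if and only if $\Hom(P,M)$ is finite dimensional for every finitely generated projective object $P$. Thus the definition of $\reg S$ depends only on the $K$-linear category $\Gr S$. This gives the second assertion.
\end{proof}

\section{Decomposition over the center}

Let $S$ be a coordinate ring of $\Lambda$, and let $Z$ be any graded subalgebra of its center. For $\pp\in\Proj Z$, let $\BB_\pp$ be the category of locally finite graded $S_{[\pp]}$-modules, viewed as a full subcategory of $\Gr S$. Let $\BB_{\nil}$ consist of those $M\in\reg S$ on which all homogeneous elements of $Z_{>0}$ act locally nilpotently.

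\begin{theorem}\label{decomposition}
\begin{itemize}
\item[(a)] We have $\RR\simeq\reg S=\BB_{\nil}\amalg\coprod_{\pp\in\MaxProj Z}\BB_\pp$.
\item[(b)] Let $S=\Pi$ and let $Z$ be its center. Then $M\mapsto M_0$ identifies $\BB_{\nil}$ with $\RR_{\nil}$, and $\BB_\pp$ with $\fd\Pi_{(\pp)}$.
\end{itemize}
\end{theorem}

The proof rests on the following version of Fitting's lemma.

\begin{lemma}\label{fitting}
Let $t\in S_d$ be central.
\begin{itemize}
\item[(a)] Every $M\in\reg S$ is the direct sum of its submodules
\[N=\bigcap_{k}t^kM\quad\text{and}\quad T=\{u\in M\mid t^ku=0\text{ for some }k\},\]
and $t$ acts bijectively on $N$.
\item[(b)] If $d>0$ and $t$ acts bijectively on $M\in\Gr S$, then $\Hom_{\Gr S}(L,M)=0$ and $\Ext^j_{\Gr S}(M,L)=0$ for all simple $L$ and all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $d=0$, apply the usual Fitting lemma in each degree. Let $d>0$. Since $M$ has no simple quotient, every graded quotient of $M$ which is bounded below is zero. Since $M$ has no simple submodule, every graded submodule which is bounded above is zero.

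The maps $t\colon(M/T)_i\to(M/T)_{i+d}$ are injective. As the dimensions are finite, these maps are bijective for $i\ll0$. So $M/(T+tM)$ is bounded below, and hence zero. It follows that $M=T+t^kM$ for all $k$.

For fixed $i$ we have $N_i=(t^kM)_i$ for $k\gg0$. Therefore $M=T+N$ and $tN=N$. The surjections $t\colon N_i\to N_{i+d}$ are bijective for $i\gg0$. So the kernel of $t$ on $N$ is bounded above, and hence zero. Thus $t$ is bijective on $N$, and $N\cap T=0$.

(b) The element $t$ kills $L$, which gives the first vanishing. It acts on $\bigoplus_i\Ext^j_{\Gr S}(M,L(i))$ bijectively through $M$ and by zero through $L$. The two actions agree since $t$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomposition}]
(a) \textsc{Step I: the categories $\BB_\pp$.}
Let $\pp\in\Proj Z$, and choose a homogeneous $b\in Z\setminus\pp$ of positive degree. Lemma~\ref{fitting}(b) gives $\BB_\pp\subset\reg S$. For $M\in\BB_\pp$, each $M_i$ is a finite dimensional module over the local ring $Z_{(\pp)}$, so the maximal ideal acts nilpotently on it. This ideal contains $a^{\deg b}/b^{\deg a}$ for every homogeneous $a\in\pp$. Hence every such $a$ acts locally nilpotently on $M$.

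We claim that $\BB_\pp\ne0$ forces $\pp\in\MaxProj Z$. In this case the residue field of $Z_{(\pp)}$ is finite over $K$. Suppose that $\pp\subsetneq\qq\in\Proj Z$. Choose homogeneous elements $a\in\qq\setminus\pp$ and $b\notin\qq$ with $\deg b>0$. Replacing $a$ by $ab$ and taking powers, we may assume $\deg a=\deg b$. The residue of $a/b$ is non-zero and algebraic over $K$, so it is a root of a polynomial with non-zero constant term. Clearing denominators gives $b^k\in aZ+\pp\subset\qq$ for some $k$, a contradiction.

\textsc{Step II: indecomposable objects.}
By Theorem~\ref{description} the category $\reg S$ is Krull--Schmidt. Let $M\in\reg S$ be indecomposable. By Lemma~\ref{fitting}(a), each homogeneous element of $Z$ acts on $M$ either bijectively or locally nilpotently. Those of the second kind are therefore the homogeneous elements of a homogeneous prime ideal $\pp$. If $\pp\supset Z_{>0}$, then $M\in\BB_{\nil}$. Otherwise $M\in\BB_\pp$, and $\pp\in\MaxProj Z$ by Step~I.

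\textsc{Step III: orthogonality.}
Take objects from two different categories in the asserted decomposition. By Step~I some homogeneous $t\in Z$ acts locally nilpotently on one of them, say $M$, and bijectively on the other, say $M'$. Clearly $\Hom_{\Gr S}(M,M')=0$. A morphism $M'\to M$ has image in $\bigcap_kt^kM$, which is zero by Lemma~\ref{fitting}(a).

(b) For $M\in\reg\Pi$ we have $M_{\ge0}=\Pi\otimes_\Lambda M_0$, and this is generated by the finite dimensional space $M_0$. So a homogeneous central element of positive degree is locally nilpotent on $M$ if and only if it is nilpotent on $M_{\ge0}$. This identifies $\BB_{\nil}$ with $\RR_{\nil}$.

Choose $b\in Z_d\setminus\pp$ with $d>0$, and put $A=\Pi_{[\pp]}$. From $b\in\Pi_1\Pi_{d-1}=\Pi_{d-1}\Pi_1$ we get $1\in A_1A_{-1}$ and $1\in A_{-1}A_1$. Thus $A$ is strongly graded, as in \cite[Lemma 6.18]{HIO}. By Dade's theorem \cite{D}, the functor $M\mapsto M_0$ is an equivalence $\Gr A\to\Mod A_0$ with inverse $A\otimes_{A_0}-$. Each $A_i$ is an invertible $A_0$-bimodule and hence finitely generated. So locally finite modules correspond to finite dimensional ones.
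\end{proof}

\begin{corollary}\label{periodic}
\begin{itemize}
\item[(a)] Every indecomposable $X\in\RR$ outside $\RR_{\nil}$ is $\nu_n$-periodic.
\item[(b)] If $\Lambda$ is $n$-representation tame, then $\RR_{\nil}=0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Write $X=M_0$ with $M\in\BB_\pp$. An element of $Z_d\setminus\pp$ with $d>0$ gives $X\cong M_d\cong\nu_n^{-d}(X)$.

(b) The ideal $Z_{>0}$ is finitely generated, so each element of $M\in\BB_{\nil}$ is killed by a power of it. Since $\Pi$ is finite over $Z$, such an element generates a finite dimensional submodule. As $M$ has no simple submodule, $M=0$.
\end{proof}

A wild hereditary algebra has no periodic indecomposable regular module, so in that case $\RR=\RR_{\nil}\neq0$.

\section{Sink morphisms of $n$-regular modules}

From now on $n\ge2$. This section reduces Conjecture~\ref{conj} to the direct factors of $\RR$ and proves it under a local tameness assumption.

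\begin{theorem}\label{tame}
Let $Z$ be the center of $\Pi$ and let $\pp\in\MaxProj Z$. Assume that $Z_{(\pp)}$ is Noetherian and that $\Pi_{(\pp)}$ is a finitely generated $Z_{(\pp)}$-module. Then no indecomposable module in the factor $\fd\Pi_{(\pp)}$ has a sink or a source morphism in $\CC^0$. In particular Conjecture~\ref{conj} holds if $\Lambda$ is $n$-representation tame.
\end{theorem}

Two preparations are needed. Both will be used again in Section~\ref{examples}.

\begin{lemma}\label{reduction}
Let $\BB$ be a direct factor of $\RR$, and let $X\in\BB$ be indecomposable. Then $X$ has a sink (respectively, source) morphism in $\CC^0$ if and only if $\BB$ has an almost split sequence ending (respectively, starting) in $X$.
\end{lemma}

\begin{proof}
We treat sink morphisms; the other case is dual. By \cite[Observation 4.30(a)]{HIO}, a sink morphism $C\to X$ in $\CC^0$ is part of an almost split sequence $0\to Y\to C\to X\to0$ in $\RR$. Right minimality gives $C\in\BB$, and then $Y\in\BB$.

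Conversely, let $0\to Y\to C\to X\to0$ be almost split in $\BB$. Recall that $\CC^0=\PP\vee\RR\vee\II$. There are no non-zero morphisms to $X$ from $\II$ \cite[Theorem 4.17]{HIO}, nor from the complement of $\BB$ in $\RR$. All morphisms from $\PP$ to $X$ lift to $C$, because $\Ext^1_\Lambda(\PP,Y)=0$. So $C\to X$ is a sink morphism in $\CC^0$.
\end{proof}

Next, let $O$ be a commutative complete local Noetherian $K$-algebra, with maximal ideal $\mm$ and with $O/\mm$ finite over $K$. Let $\Gamma$ be a module-finite $O$-algebra. Write $(-)^*=\Hom_\Gamma(-,\Gamma)$, and write $(-)^\vee$ for the Matlis dual over $O$. If $P_1\to P_0\to X\to0$ is a minimal projective presentation, then $\Tr X$ is the cokernel of $P_0^*\to P_1^*$. It is zero if $X$ is projective, and indecomposable if $X$ is indecomposable and non-projective. We compare almost split sequences in $\fd\Gamma$ with Auslander's almost split sequences in $\Mod\Gamma$ \cite{A}.

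\begin{proposition}\label{transpose}
An indecomposable $X\in\fd\Gamma$ is the end term of an almost split sequence in $\fd\Gamma$ if and only if $\Tr X$ is non-zero and finite dimensional.
\end{proposition}

\begin{proof}
We may assume that $X$ is not projective. Put $N=(\Tr X)^\vee$, which is indecomposable by Matlis duality. For $W\in\Mod\Gamma$ there are natural isomorphisms
\[\Ext^1_\Gamma(W,N)\cong\Tor_1^\Gamma(\Tr X,W)^\vee\cong\underline{\Hom}_\Gamma(X,W)^\vee,\]
where $\underline{\Hom}$ denotes morphisms modulo those factoring through projectives. Choose a non-zero element of $\underline{\End}_\Gamma(X)^\vee$ vanishing on the radical. It gives a non-zero class $\varepsilon\in\Ext^1_\Gamma(X,N)$ whose pullback along every non-retraction $W\to X$ is zero. If $\Tr X$ is finite dimensional, then $\varepsilon$ is an almost split sequence in $\fd\Gamma$.

Conversely, let $\delta\colon0\to Y\to C\to X\to0$ be almost split in $\fd\Gamma$. The pullback of $\varepsilon$ to $C$ vanishes, so $\varepsilon=g_*\delta$ for some $g\colon Y\to N$. Now $N$ is the union of the finite dimensional submodules $N_k=\{u\in N\mid\mm^ku=0\}$. For large $k$ the map $g$ is given by a map $g_k\colon Y\to N_k$, and $(g_k)_*\delta\ne0$ because $\varepsilon\ne0$. Thus $g_k$ does not factor through $Y\to C$, and so it is a split monomorphism.

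The sets of retractions of the $g_k$ form an inverse system of non-empty finite dimensional affine spaces. This system satisfies the Mittag-Leffler condition, so its limit is non-empty. Hence $g$ is a split monomorphism. As $N$ is indecomposable, $N\cong Y$, and $\Tr X$ is finite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
Put $R=Z_{(\pp)}$ and $A=\Pi_{(\pp)}$. We may assume $\fd A\ne0$, so that the residue field $\kappa$ of $R$ is finite over $K$. We first show that $A$ has depth at least two over $R$.

Recall that $\Mod A\simeq\Gr\Pi_{[\pp]}$. By Lemmas~\ref{fitting}(b) and \ref{acyclic}, the restriction functor $\Mod A\to\Mod\Lambda$ is fully faithful. Consequently it is injective on $\Ext^1$. As a $\Lambda$-module, $A$ is the filtered colimit of the modules $\Pi_{\deg b}\in\PP$, where $b$ runs through the homogeneous elements of $Z\setminus\pp$. Since $n\ge2$, we have $\Hom_\Lambda(\RR,\PP)=0=\Ext^1_\Lambda(\RR,\PP)$ by \cite[Observation 4.8]{HIO}. Therefore
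\[\Hom_A(W,A)=0=\Ext^1_A(W,A)\qquad\text{for all }W\in\fd A.\]
The complex $A\Lotimes_R\kappa$ lies in degrees $\le0$ and has finite dimensional cohomology in each degree. So $\RHom_R(\kappa,A)\cong\RHom_A(A\Lotimes_R\kappa,A)$ has no cohomology in degrees $\le1$. This proves the claim on depth.

Let $O$ and $\Gamma$ be the completions of $R$ and $A$. Then $\fd\Gamma=\fd A$, and $\Gamma$ has depth at least two over $O$. For $X\in\fd\Gamma$ we have $X^*=0$, so there is an exact sequence
\[0\to P_0^*\to P_1^*\to\Tr X\to0.\]
By the depth lemma $\Tr X$ has no non-zero finite dimensional $O$-submodule. Proposition~\ref{transpose} and Lemma~\ref{reduction} show that no indecomposable $X$ has a sink morphism.

For source morphisms apply the duality $D$. The algebra $\Lambda^{\op}$ is $n$-representation infinite with preprojective algebra $\Pi^{\op}$, and $D$ takes $\CC^0$ and $\fd A$ to their counterparts over $\Lambda^{\op}$.

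Finally, if $\Lambda$ is $n$-representation tame, then the hypothesis holds for every $\pp$, and $\RR_{\nil}=0$ by Corollary~\ref{periodic}.
\end{proof}

\section{$n$-regular modules with almost split sequences}\label{examples}

We now build $n$-representation infinite algebras with prescribed direct factors of $\RR$. We first write down a coordinate ring, and then apply Theorem~\ref{decomposition} to it.

\subsection{Coordinate rings}
We call a graded algebra $S$ \emph{regular of dimension $g$ and parameter $\ell$} if the following hold:
\begin{itemize}
\item $S$ is left and right Noetherian, and $S_0$ is a product of copies of $K$;
\item $S_0$ has projective dimension $g$ over $S$, and $\Ext^k_S(S_0,S)=0$ for $k\ne g$;
\item $\Ext^g_S(S_0,S)\cong S_0(\ell)$ as graded $S_0$-bimodules.
\end{itemize}
Let $t\in S_1$ be a central non-zero-divisor. The standard change of rings theorems, in particular Rees' isomorphism $\Ext^{k+1}_S(S_0,S)\cong\Ext^k_{S/tS}(S_0,S/tS)(1)$, give the implication
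\begin{equation}\label{rees}
S/tS\text{ regular of type }(g,\ell)\ \Longrightarrow\ S\text{ regular of type }(g+1,\ell+1).
\end{equation}
The next result is a special case of the work of Minamoto and Mori \cite{MM}. We recall its proof.

\begin{proposition}\label{beilinson}
Let $S$ be regular of dimension $n+1$ and parameter $\ell$. Then the triangular matrix algebra $\Lambda=(S_{j-i})_{0\le i,j<\ell}$ is $n$-representation infinite, and $S$ is a coordinate ring of $\Lambda$. The preprojective algebra of $\Lambda$ is left and right Noetherian.
\end{proposition}

\begin{proof}
The local cohomology $\varinjlim_i\Ext^k_S(S/S_{\ge i},S)$ vanishes for $k\ne n+1$. Let $H$ be its value for $k=n+1$. On finite dimensional graded modules, $H$ represents the exact functor $\Ext^{n+1}_S(-,S)$. So $H$ is the injective torsion module with socle $S_0(\ell)$. That is, $H\cong(DS)(\ell)$, where $DS$ is the graded dual. In particular $H$ lies in degrees $\le-\ell$.

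Let $\qgr S$ be the category of finitely generated graded modules modulo finite dimensional ones, and let $\OO$ be the image of $S$. The usual comparison with local cohomology \cite[Section 7]{AZ} gives
\begin{equation}\label{cohomology}
\bigoplus_{j\in\Z}\Ext^k_{\qgr S}(\OO,\OO(j))\cong
\begin{cases}S&k=0,\\ H&k=n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Thus $T=\bigoplus_{0\le i<\ell}\OO(i)$ has no higher self-extensions, and its endomorphism algebra, acting on the right, is $\Lambda$.

The minimal projective resolution of $S_0$ dualizes to that of the right module $S_0(\ell)$. So its end terms are $S$ and $S(-\ell)$, and its other terms are generated in degrees strictly between $0$ and $\ell$. All its degree shifts are acyclic in $\qgr S$. Hence the thick subcategory generated by $T$ contains every $\OO(j)$, and it is $\Db(\qgr S)$ because $S$ has finite global dimension. The triangular algebra $\Lambda$ also has finite global dimension. We obtain an equivalence $\RHom(T,-)\colon\Db(\qgr S)\to\Db(\fmod\Lambda)$.

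By \eqref{cohomology} it sends $T(-\ell)[n]$ to $D\Lambda$. The Serre functor commutes with degree shift, so $\nu_n^{-k}(\Lambda)$ corresponds to $T(k\ell)$ for all $k\in\Z$. By \eqref{cohomology} this is a module for $k\ge0$. The case $k=1$ gives $\Ext^i_\Lambda(D\Lambda,\Lambda)=0$ for $i>n$, so the global dimension of $\Lambda$ is at most $n$. Thus $\Lambda$ is $n$-representation infinite.

The category $\add\{\nu_n^k(\Lambda)\mid k\in\Z\}\simeq\add\{\OO(j)\mid j\in\Z\}$ is equivalent to the category of finitely generated graded projective $S$-modules by \eqref{cohomology}. It is also equivalent to that of finitely generated graded projective $\Pi$-modules \cite[Proposition 4.32]{HIO}. Hence $\Gr S\simeq\Gr\Pi$ and $\Gr S^{\op}\simeq\Gr\Pi^{\op}$, which gives the remaining assertions.
\end{proof}

\begin{corollary}\label{affine part}
In Proposition~\ref{beilinson}, let $t\in S_1$ be a central non-zero-divisor and put $U=S/(t-1)$. Then $\fd U$ is a direct factor of $\RR$.
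\end{corollary}

\begin{proof}
Apply Theorem~\ref{decomposition}(a) with $Z=K[t]$ and $\pp=0$. Here $S_{[\pp]}\cong U[t,t^{-1}]$, so $\BB_\pp\simeq\fd U$.
\end{proof}

\begin{example}
Let $\mathfrak g$ be a Lie algebra of dimension $n$, and let $S$ be its homogenized enveloping algebra. Then $S/tS$ is a polynomial ring, so $S$ is regular of dimension $n+1$ by \eqref{rees}. The finite dimensional representations of $\mathfrak g$ therefore form a direct factor of $\RR$ for an $n$-representation infinite algebra.
\end{example}

\subsection{Prescribing a direct factor}
Assume that $K$ is not algebraic over a finite field, and fix $q\in K^\times$ which is not a root of unity.

\begin{construction}\label{construction}
Fix integers $r\ge1$, $s\ge0$ and $m_1,\ldots,m_r\ge2$, and polynomials $f_1,\ldots,f_r\in K[z]=K[z_1,\ldots,z_s]$ without constant term. Choose $d\ge1$ with $2d\ge\deg f_j$ for all $j$. Let $C=K[t,z_1,\ldots,z_s]$, with all variables of degree one, and put $F_j=t^{2d}f_j(z/t)\in C_{2d}$.

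Let $A^{(j)}$ be the $C$-algebra generated by orthogonal idempotents $e_i$ ($i\in\Z/m_j\Z$) of degree zero with sum $1$, and by elements $x,y$ of degree $d$, subject to
\[xe_i=e_{i+1}x,\qquad ye_{i+1}=e_iy,\qquad yx-qxy=t^{2d}e_0+F_je_1.\]
It is a quotient of the path algebra over $C$ of the double of an $m_j$-cycle. Put
\[S=A^{(1)}\otimes_C\cdots\otimes_CA^{(r)},\qquad U=S/(t-1),\qquad n=2r+s.\]
Let $B$ be the quotient of $U$ by the ideal generated by the idempotents $e_0$ of the $r$ tensor factors, and put $\Gamma=K[[z]]\otimes_{K[z]}B$.
\end{construction}

\begin{theorem}\label{blocks}
The algebra $S$ is a coordinate ring of an $n$-representation infinite algebra $\Lambda$ whose preprojective algebra is left and right Noetherian. The category $\fd\Gamma$ is a direct factor of $\RR$.
\end{theorem}

The proof has a homological part and a representation theoretic part.

\begin{lemma}\label{regular}
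The algebra $S$ is regular of dimension $n+1$ and parameter $2rd+s+1$.
\end{lemma}

\begin{proof}
In the path algebra, the relations of $A^{(j)}$ rewrite the paths $yxe_i$, and these paths do not overlap. By the diamond lemma, $A^{(j)}$ is free over $C$ with basis $x^ay^be_i$. So $t,z_1,\ldots,z_s$ is a central regular sequence in $S$. The quotient is the tensor product over $K$ of the algebras $A^{(j)}/C_{>0}A^{(j)}$. It is Noetherian, being finitely generated on both sides over a quantum polynomial ring.

Let $Q$ be one of these tensor factors, and consider the complex
\[0\to Qe_i(-2d)\xrightarrow{\ w\mapsto(wy,-qwx)\ }Qe_{i+1}(-d)\oplus Qe_{i-1}(-d)\xrightarrow{\ (u,v)\mapsto ux+vy\ }Qe_i\to0.\]
In the above bases this is the Koszul complex of the quantum plane $K\langle x,y\rangle/(yx-qxy)$. So it resolves the simple module at $i$. In the same way its $Q$-dual resolves the simple right module at $i$, placed in degree $-2d$. Hence $Q$ is regular of dimension $2$ and parameter $2d$. The K\"unneth formula and \eqref{rees} finish the proof.
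\end{proof}

\begin{lemma}\label{weights}
The category $\fd\Gamma$ is a direct factor of $\fd U$.
\end{lemma}

\begin{proof}
The objects of $\fd\Gamma$ are the finite dimensional $U$-modules on which $z_1,\ldots,z_s$ act nilpotently and all the idempotents $e_0$ act by zero. The first condition defines a direct factor $\mathscr N$ of $\fd U$, since $z_1,\ldots,z_s$ are central. So it is enough to fix one tensor factor and to show that the modules killed by its $e_0$ form a direct factor of $\mathscr N$. We drop the index $j$.

In $U$ we have $yx-qxy=\sum_i\lambda_ie_i$, with $\lambda_0=1$, $\lambda_1=f$ and $\lambda_i=0$ otherwise. Since $q^m\ne1$, there are unique $c_i\in K[z]$ such that $qc_{i-1}-c_i=\lambda_i$ for all $i\in\Z/m\Z$. For $0\le i<m$ the constant term of $c_i$ is $cq^i$, where $c=(q^m-1)^{-1}$. Put
\begin{equation}\label{h}
h=yx+\sum_ic_ie_i=q\Bigl(xy+\sum_ic_{i-1}e_i\Bigr).
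\end{equation}
The two expressions give $hx=qxh$ and $yh=qhy$. Moreover $h$ commutes with the $e_i$ and with the other tensor factors.

Let $W\in\mathscr N$. For $k\in\Z$ let $W_k$ be the generalized eigenspace of $h$ on $e_kW$ for the eigenvalue $cq^k$. These eigenvalues are distinct. Put $W'=\bigoplus_kW_k$, and let $W''$ be the sum of all other $K[h]$-primary components of the spaces $e_iW$. The commutation rules show that $xW_k\subset W_{k+1}$ and $yW_{k+1}\subset W_k$, and that $W=W'\oplus W''$ is a functorial decomposition of $U$-modules. It remains to prove that $e_0W=0$ if and only if $W''=0$.

Let $k\equiv i\pmod m$ with $0\le i<m$. By \eqref{h}, both $yx$ on $W_k$ and $xy$ on $W_{k+1}$ have $c(q^k-q^i)$ as their only eigenvalue. So $x\colon W_k\to W_{k+1}$ is bijective unless $0\le k<m$. As $W$ is finite dimensional, it follows that $W_k=0$ for $k\le0$ and for $k\ge m$. In particular $e_0W'=0$.

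On the other hand, $yx=h-c_i$ is invertible on $e_iW''$ for each $i$, so $x$ is injective on $W''$. If $e_0W=0$, then $x^m$ acts by zero on $W$, and hence $W''=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
Let $\Lambda$ be given by Lemma~\ref{regular} and Proposition~\ref{beilinson}. It is ring-indecomposable, since $t$ and the elements $x$ connect all its vertices. Now combine Corollary~\ref{affine part} with Lemma~\ref{weights}.
\end{proof}

To obtain the list in Theorem~\ref{intro blocks}, note that $B$ is the tensor product over $K[z]$ of the algebras $B^{(j)}=A^{(j)}/(t-1,e_0)$.
\begin{itemize}
\item If $m_j=2$, then $x=y=0$ in $B^{(j)}$, and $B^{(j)}=K[z]/(f_j)$.
\item If $f_j=0$, then rescaling $ye_{i+1}$ by $q^{-i}$ for $1\le i\le m_j-2$ identifies $B^{(j)}$ with the preprojective algebra of type $A_{m_j-1}$ over $K[z]$.
\end{itemize}
The choice $s=0$ and $m_2=\cdots=m_r=2$ gives case (a). The choice $m_1=\cdots=m_r=2$ gives case (b).

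\begin{corollary}\label{false}
For every $n\ge2$ there is an $n$-representation infinite $K$-algebra with an indecomposable $n$-regular module which has both a sink morphism and a source morphism in $\CC^0$.
\end{corollary}

\begin{proof}
For even $n$, let $\Gamma$ be the preprojective algebra of type $A_m$ with $m\ge2$. It is finite dimensional, selfinjective and not semisimple. Each indecomposable non-projective $\Gamma$-module starts one almost split sequence and ends another.

For odd $n$, take $s=1$, all $m_j=2$ and all $f_j=0$. Then $\Gamma=K[[z_1]]$, so $\fd\Gamma$ is a homogeneous tube, and the same holds for all its indecomposable objects. In both cases Lemma~\ref{reduction} applies.
\end{proof}

For any $\Gamma$ in Theorem~\ref{intro blocks}, Proposition~\ref{transpose} and Lemma~\ref{reduction} determine exactly which modules in the factor $\fd\Gamma$ have a sink morphism. We finish with the smallest counterexample given by the construction.

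\begin{example}\label{nine}
Take $r=1$, $s=0$, $m_1=3$ and $d=1$; for instance one may use $K=\mathbb Q$ and $q=2$. Then $\Lambda$ is $2$-representation infinite. Its modules are the representations of the quiver with vertices $(a,i)\in\{0,1,2\}\times\Z/3\Z$ and with arrows
\[t\colon(a,i)\to(a+1,i),\quad x\colon(a,i)\to(a+1,i+1),\quad y\colon(a,i)\to(a+1,i-1)\]
for $a=0,1$. Composing from right to left, the relations starting at $(0,i)$ are
\[tx=xt,\qquad ty=yt,\qquad yx-qxy=\begin{cases}t^2&i=0,\\0&i=1,2.\end{cases}\]
For $i=1,2$, let $X_i$ have $K$ at the three vertices $(a,i)$, with $t$ acting by the identity. Let $E$ be obtained from $X_1\oplus X_2$ by letting the two arrows $x\colon(a,1)\to(a+1,2)$ act by the identity. These three modules are $2$-regular. They correspond to the two simple modules and one indecomposable projective module over the preprojective algebra of type $A_2$. Hence
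\[0\to X_2\to E\to X_1\to0\]
consists of a source morphism and a sink morphism in $\CC^0$.
\end{example}

\end{document}
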